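\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\e}{\epsilon}
\newcommand{\dd}{\partial}
\newcommand{\alg}{\mathcal A}
\newcommand{\aug}{\mathcal{A}ug}
\newcommand{\leg}{\Lambda}
\newcommand{\Hom}{\operatorname{Hom}}

\begin{document}

\title[Obstructions from fundamental cycles]{Obstructions to Lagrangian cobordisms\\ from fundamental cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Capovilla-Searle, Legout, Limouzineau, Murphy, Pan and Traynor proved that an exact Lagrangian cobordism between Legendrian links sends inequivalent augmentations to inequivalent augmentations, over any commutative ring. Their argument uses wrapped Floer theory for cobordisms and its product. We give a proof that uses neither. A count of polygons in the plane shows that two augmentations are equivalent exactly when their bilinearized complex has a fundamental cycle with invertible weights. The cobordism map carries fundamental cycles from the positive end to the negative end, which is the direction that the theorem requires.
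\end{abstract}

\maketitle

\section{Introduction}

A basic question about two links is which surfaces can join them. For Legendrian links joined by exact Lagrangian surfaces there are restrictions that smooth topology does not see, and many come from augmentations of the Chekanov--Eliashberg DGA. One such restriction is the main theorem of \cite{Six}, where it is used to find Lagrangian fillings that are not produced by surgery on a double point. In this paper we give a simpler proof of that theorem.

\subsection{The augmentation obstruction}
Let $\F$ be a unital commutative ring. An embedded, Maslov-$0$, exact Lagrangian cobordism $L$ from $\leg_-$ to $\leg_+$ gives a map $\Phi_L$ from the DGA of $\leg_+$ to that of $\leg_-$, and hence a map on augmentations,
$$\mathcal F_L:Aug(\leg_-;\F)\to Aug(\leg_+;\F),\qquad \e\mapsto\e\circ\Phi_L.$$
Write $\sim$ for isomorphism in the augmentation category $\aug_+$ of \cite{NRSSZ}.

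\begin{theorem}[{\cite[Theorem 1.4]{Six}}]\label{thm:main}
Let $L$ be an embedded, Maslov-$0$, exact Lagrangian cobordism from $\leg_-$ to $\leg_+$, where $\leg_\pm\subset\R^3_{\mathrm{std}}$ are Legendrian links. Let $\F$ be a commutative ring, and let $L$ be spin unless $\F$ has characteristic $2$. For all $\e_1,\e_2\in Aug(\leg_-;\F)$,
$$\mathcal F_L(\e_1)\sim\mathcal F_L(\e_2)\quad\Longrightarrow\quad\e_1\sim\e_2.$$
Consequently $|Aug(\leg_-;\F)/{\sim}|\le|Aug(\leg_+;\F)/{\sim}|$. When $\leg_\pm$ are knots or $\F=\Z_2$, the map $\mathcal F_L$ descends to an injection on equivalence classes.
\end{theorem}

The case of knots is due to Pan \cite{Pan}, and Li \cite{Li} has proved an analogue for a cobordism functor on microlocal sheaves. The difficulty is that an isomorphism must be moved from $\leg_+$ to $\leg_-$, against the direction of $\mathcal F_L$. In \cite{Six} this is done with the Floer complex of $L$ and a push-off. That proof uses the acyclicity of this complex \cite{CDRGG}, its comparison with $\aug_+$ \cite{Pan}, and its product \cite{Leg}. It then needs a bifurcation analysis for independence of the push-off, and a transfer map for unitality.

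\subsection{Replacing isomorphisms by cycles}
We use duality to turn the isomorphism, which is a cocycle, into a cycle in bilinearized contact homology. Cycles are moved from $\leg_+$ to $\leg_-$ by the linearization of $\Phi_L$ itself. So no push-off of $L$ is needed, and none of the five ingredients above appears.

Both halves of this idea have precedents over $\Z_2$. The fundamental class and duality come from \cite{Sab,EESab}, and duality was bilinearized in \cite{BC}. Bourgeois and Galant \cite[Theorem 1.1]{BG} showed that the fundamental class detects DGA homotopy for connected Legendrians, and Strako\v s \cite[Theorem 1.1]{Str} extended this to disconnected ones. Ekholm, Honda and K\'alm\'an \cite[Theorem 7.7]{EHK} showed that a connected cobordism with connected ends preserves the fundamental class of a single augmentation; see also \cite{CDRGG}. Our contribution is to combine these two ideas. We prove the versions we need, with signs and with a weight in $\F$ on each link component.

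One further step is needed if some component of $L$ has negative ends but no positive end. There we combine an algebraic argument with Dimitroglou Rizell's theorem on Lagrangian caps \cite{DR}. This step can be skipped when every component of $L$ reaches $\leg_+$.

\medskip
\noindent{\bf Outline:} Sections~\ref{sec:dga} and~\ref{sec:aug} fix conventions and state the background results. Section~\ref{sec:main} introduces fundamental cycles, deduces Theorem~\ref{thm:main} from three propositions, and then proves them. Appendix~\ref{app} verifies a known description of $\sim$.

\section{Legendrian contact homology}\label{sec:dga}

\subsection{The DGA and its signs}
We follow \cite[Section 2.2]{NRSSZ}. Let $\leg=\leg_1\cup\dots\cup\leg_m$ be a chord generic Legendrian link with a $\Z$-valued Maslov potential and one base point on each component. The DGA $\alg(\leg)$ is freely generated over $\F$ by the Reeb chords and by noncommuting invertible variables $t_1,\dots,t_m$ with $|t_i|=0$ and $\dd t_i=0$. For a chord $a$, the differential $\dd a$ counts immersed disks in the $xy$-plane with convex corners, one positive corner at $a$, and all other corners negative. Each disk contributes a sign times the word of negative corners and base points along its counterclockwise boundary. A corner is negative when this boundary passes from the overstrand to the understrand.

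Let $r(a)$ and $c(a)$ index the components containing the upper and lower endpoints of $a$, and put $r(t_i^{\pm1})=c(t_i^{\pm1})=i$. A word $g_1\cdots g_n$ is {\bf composable of type $(i,j)$} if $r(g_1)=i$, $c(g_l)=r(g_{l+1})$ for $l<n$, and $c(g_n)=j$. The empty word is allowed when $i=j$. The words in $\dd a$ are composable of type $(r(a),c(a))$, and their chords are shorter than $a$.

Orient $\leg$ so that front strands of even Maslov potential point to the right. The chords of even degree are then the positive crossings of the $xy$-diagram. We say that the boundary of a disk runs {\it forward} or {\it backward} relative to this orientation. The sign of a disk is the product of the signs of its corners, and we will use two rules. The first is the sign convention, and the second is read off from a positive and a negative crossing.
\begin{enumerate}
\item[(S1)] A corner has sign $-1$ exactly when its chord is even and the boundary runs backward along the understrand.
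\item[(S2)] At a negative corner, the boundary changes between forward and backward exactly when the chord is odd.
\end{enumerate}

A spin structure on $\leg_i$ determines a sign $\sigma_i$. Setting $t_i=\sigma_i$ gives a DGA $\alg^\sigma(\leg)$ generated by the chords alone. Up to negating generators, its signs are those given by the oriented moduli spaces of holomorphic disks \cite{ENS,EESul,Kar}. In characteristic $2$ we take $\sigma_i=1$.

\subsection{Cobordisms and augmentations}
An exact Lagrangian cobordism is a Lagrangian $L$ in the symplectization of $\R^3_{\mathrm{std}}$ that agrees outside a compact set with cylinders over $\leg_\pm$, and on which the Liouville form has a primitive that is constant on each of these two cylinders. Our cobordisms are embedded and Maslov-$0$, and their ends inherit Maslov potentials and spin structures from them. We use two published results about cobordisms. In both, a spin structure is required unless the characteristic is $2$.

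\begin{theorem}[\cite{EHK,Kar}]\label{thm:EHK}
Counting rigid holomorphic disks with boundary on $L$ and one positive puncture defines a DGA map $\Phi_L:\alg^\sigma(\leg_+)\to\alg^\sigma(\leg_-)$. More precisely, the terms of $\dd\Phi_L(a)-\Phi_L(\dd a)$ cancel in pairs, as the ends of compactified one-dimensional moduli spaces of such disks.
\end{theorem}

\begin{theorem}[{\cite[Corollary 1.9]{DR}}]\label{thm:cap}
If there is an exact Lagrangian cobordism from $\leg\ne\emptyset$ to $\emptyset$, then $1$ is a boundary in $\alg^\sigma(\leg)$.
\end{theorem}

Theorem~\ref{thm:cap} is proved over $\Z_2$, and over $\Z$ in the spin case. It passes to $\F$ by extension of scalars.

An {\bf augmentation} is a graded unital algebra map $\e:\alg(\leg)\to\F$ with $\e\dd=0$, where $\F$ lies in degree $0$. In Theorem~\ref{thm:main}, $Aug(\leg_\pm;\F)$ is the set of augmentations of $\alg^\sigma(\leg_\pm)$, that is, those with $\e(t_i)=\sigma_i$. Remark~\ref{rem:t} covers the convention in which the $t_i$ are left free.

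An {\bf $(\e,\e')$-derivation} is a linear map $E$ from the DGA to an $\F$-module such that
$$E(uv)=E(u)\e'(v)+\e(u)E(v).$$
It is determined by its values on the chords and the $t_i$, and these values are arbitrary. Since $\e$ and $\e'$ vanish on boundaries and in odd degrees, $E\dd$ is again an $(\e,\e')$-derivation.

\section{The augmentation category}\label{sec:aug}

We need only a description of the isomorphism relation in $\aug_+(\leg)$.

\begin{definition}
Let $w\in\F^m$. A {\bf homotopy of weight $w$} from $\e$ to $\e'$ is an $(\e,\e')$-derivation $K:\alg(\leg)\to\F$, supported in degree $-1$, such that
\begin{equation}\label{eq:htpy}
K(\dd g)=w_{c(g)}\,\e(g)-w_{r(g)}\,\e'(g)
\end{equation}
whenever $g$ is a chord or one of the $t_i$.
\end{definition}

\begin{lemma}\label{lem:iso}
We have $\e\sim\e'$ if and only if there is a homotopy from $\e$ to $\e'$ whose weights $w_i$ are all units.
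\end{lemma}

Homotopies with unit weights are the split-DGA homotopies of \cite{Six}. The lemma is due to \cite{NRSSZ} for knots and to \cite{Six} for links; see \cite{GL} for higher dimensions. To remain independent of \cite{Six}, we prove it in Appendix~\ref{app}.

\section{Fundamental cycles and the obstruction}\label{sec:main}

\subsection{Proof of Theorem~\ref{thm:main}}
Let $C(\leg)$ be the free graded $\F$-module on the chords, and let $x_1,\dots,x_m$ be symbols of degree $0$. Given augmentations $\e,\e'$, define a degree-preserving $(\e,\e')$-derivation
$$D:\alg(\leg)\to C(\leg)\oplus\bigoplus_i\F x_i,\qquad D(a)=a,\quad D(t_i)=\e'(t_i)x_i.$$
It satisfies $D(t_i^{-1})=-\e(t_i)^{-1}x_i$. The part of $D(\dd a)$ in $C(\leg)$ is the bilinearized differential of $a$, and the coefficient of $x_i$ counts disks through the $i$th base point.

\begin{definition}
A {\bf fundamental cycle of weight $w\in\F^m$} for $(\e,\e')$ is an element $\zeta\in C(\leg)$ of degree $1$ with $D(\dd\zeta)=\sum_iw_ix_i$.
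\end{definition}

The next three propositions are proved in Sections~\ref{sec:dual}, \ref{sec:push} and~\ref{sec:zero}.

\begin{proposition}\label{prop:dual}
The pair $(\e,\e')$ has a fundamental cycle of weight $w$ if and only if there is a homotopy of weight $w$ from $\e'$ to $\e$.
\end{proposition}

\begin{proposition}\label{prop:push}
Let $\e_1,\e_2\in Aug(\leg_-;\F)$. If $(\mathcal F_L(\e_1),\mathcal F_L(\e_2))$ has a fundamental cycle of weight $w^+$, then $(\e_1,\e_2)$ has one of some weight $w^-$ with the following property. Any two components of $\leg_+\sqcup\leg_-$ that are ends of the same component of $L$ have the same weight up to sign.
\end{proposition}

\begin{proposition}\label{prop:zero}
Let $\F$ be a field, and suppose there is a homotopy of weight $w$ between two augmentations of $\alg^\sigma(\leg)$. If the sublink $\leg_0=\bigcup_{w_i=0}\leg_i$ is nonempty, then $1$ is not a boundary in $\alg^\sigma(\leg_0)$.
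\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose $\mathcal F_L(\e_1)\sim\mathcal F_L(\e_2)$. By Lemma~\ref{lem:iso} and Proposition~\ref{prop:dual}, this pair has a fundamental cycle with unit weights. Proposition~\ref{prop:push} gives a fundamental cycle for $(\e_1,\e_2)$ of weight $w^-$, and Proposition~\ref{prop:dual} turns it into a homotopy of weight $w^-$ from $\e_2$ to $\e_1$. By Lemma~\ref{lem:iso}, it suffices to show that each $w_i^-$ is a unit. This is immediate if every component of $L$ has a positive end.

In general, suppose that some $w_i^-$ lies in a maximal ideal $\mathfrak m$. Let $\leg_0\subset\leg_-$ consist of the components whose weights lie in $\mathfrak m$. By Proposition~\ref{prop:push}, a component of $L$ with one end in $\leg_0$ has all of its ends in $\leg_0$. These components form a cobordism from $\leg_0$ to $\emptyset$. Over the field $\F/\mathfrak m$, Theorem~\ref{thm:cap} now contradicts Proposition~\ref{prop:zero}. Hence $\e_1\sim\e_2$.

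The inequality follows by applying $\mathcal F_L$ to one representative of each class. Finally, let $\leg_-$ be a knot or let $\F=\Z_2$, and suppose $\e_1\sim\e_2$. After rescaling, Lemma~\ref{lem:iso} gives a homotopy $K$ with all weights $1$. The derivations $K\dd$ and $\e_1-\e_2$ agree on generators, and so are equal. Thus $K\Phi_L$ is a homotopy from $\mathcal F_L(\e_1)$ to $\mathcal F_L(\e_2)$ with all weights $1$. So $\mathcal F_L$ descends to equivalence classes, where it is injective by the first part.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:dual}}\label{sec:dual}
We use the separated $2$-copy of \cite{Sab,EESab}, and compute the part of its differential that we need.

\smallskip
{\it Step 1: An acyclic complex.}
Choose a small Morse function $f$ on $\leg$ that increases in the forward direction, except on a short arc around each base point. The $i$th short arc contains no chord endpoints, and runs from a maximum $x_i$ to a minimum $y_i$. Let $\leg^2=\leg$. Let $\leg^1$ be the push-off of $\leg$ by the $1$-jet of $f$, raised in the $z$-direction by a constant $N$ so large that it lies entirely above $\leg^2$. Both copies inherit the Maslov potential and base points of $\leg$. In the $xy$-plane, $\leg^1$ runs to the right of $\leg^2$ along the short arcs and to its left elsewhere.

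Each crossing $a$ of $\leg$, with chord length $\ell(a)$, becomes four crossings. Two are pure: $a^1$ on $\leg^1$ and $a^2$ on $\leg^2$. The crossing $q_a$ is between the upper branch of $\leg^1$ and the lower branch of $\leg^2$, and $p_a$ is between the lower branch of $\leg^1$ and the upper branch of $\leg^2$. The mixed chords, all of which have $\leg^2$ as understrand, are as follows.
$$\begin{array}{c|cccc}
\text{chord}&q_a&x_i&y_i&p_a\\ \hline
\text{degree}&|a|&0&-1&-|a|-1\\
\text{approximate length}&N+\ell(a)&N&N&N-\ell(a)
\end{array}$$
Let $X$ be the free $\F$-module on these chords. A disk with a mixed positive corner has exactly one mixed negative corner. Applying $\e$ to the letters from $\leg^1$ and $\e'$ to those from $\leg^2$ therefore gives a differential $d$ on $X$. As $d$ decreases length, the span $P$ of the $p_a$ is a subcomplex, and no $q_a$ occurs in $dx_i$.

The complex $X$ is the mixed summand of a linearized complex of $\leg^1\cup\leg^2$. Its homology is preserved by Legendrian isotopy, with the augmentation carried along \cite{Che,ENS,Mis}. Translating $\leg^1$ far in the $x$-direction is a Legendrian isotopy that removes all mixed chords. So $X$ is acyclic.

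\smallskip
{\it Step 2: The disks.}
We need only disks whose two mixed corners are both of types $q,x,y$, or both of types $x,y,p$. Lower $\leg^1$ until it is a small push-off just above $\leg^2$ in the first case, and just below $\leg^2$ in the second. The projection does not change, and the disk still has exactly one positive corner: in the second case its two mixed corners trade roles. Thus these are disks of an ordinary $2$-copy, which are classified in \cite{Mis} and \cite[proof of Proposition 4.14]{NRSSZ}. Each is either {\it thick}, collapsing to a disk of $\leg$ as $f\to0$, or {\it thin}, a bigon or triangle in the strip between the copies with a corner at a critical point of $f$. Only disks whose pure corners have degree $0$ contribute to $d$.

(a) Let $|a|=1$. Modulo $P$, the disks in $dq_a$ are thick, since a thin one would have a pure corner at $a$. Such a disk follows a disk in $\dd a$, starting on $\leg^1$ and switching once to $\leg^2$. It can switch at a negative corner $b$, giving $q_b$ with unchanged sign. It can also switch at $x_i$, but not at $y_i$, where the corner would not be convex. A forward switch at $x_i$ is followed by the base point of $\leg^2$, and a backward switch is preceded by that of $\leg^1$. By (S1), these replace $t_i$ by $\e'(t_i)x_i$ and $t_i^{-1}$ by $-\e(t_i)^{-1}x_i$. Identifying each chord $b$ with $q_b$, we obtain
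\begin{equation}\label{eq:dq}
d\zeta\equiv D(\dd\zeta)\pmod P\qquad\text{for }\zeta\in C(\leg)\text{ of degree }1.
\end{equation}

(b) The positive quadrants at $x_i$ lie between the copies, so the disks in $dx_i$ are thin. The bigon over the short arc runs forward on $\leg^1$ and backward on $\leg^2$, and contributes $-\e(t_i)\e'(t_i)^{-1}y_i$. Every other disk leaves $x_i$ backward on $\leg^1$, returns forward on $\leg^2$, and meets no base point. One of them is a bigon, contributing $y_i$. The rest are triangles, one for each endpoint on $\leg_i$ of a chord $a$, and we may assume $|a|=0$. An upper endpoint gives the word $a^1p_a$, and a lower endpoint gives $p_aa^2$. By (S2) the boundary runs backward on both strands at $a^1$ and forward on both strands at $a^2$. By (S1) the signs are $-1$ and $+1$. Hence
$$dx_i=\big(1-\e(t_i)\e'(t_i)^{-1}\big)y_i-\sum_{r(a)=i}\e(a)p_a+\sum_{c(a)=i}\e'(a)p_a.$$

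(c) Let $|b|=-1$. The disks from $p_b$ to $p_a$, where $|a|=0$, are thick. They correspond to the occurrences of $b$ in the terms $\pm ubv$ of $\dd a$. The boundary arc carrying $u$ joins the upper branches at $a$ and $b$, so it lies on $\leg^2$. The arc carrying $v$ lies on $\leg^1$. By (S2), each arc has a constant direction, and the two directions are opposite because $b$ is odd. In $\leg$, the even corner $a$ has the sign of the direction of the $v$-arc. In the $2$-copy, the even corner $p_b$ has the sign of the direction of the $u$-arc. The corners $b$ and $p_a$ are odd, and the pure corners keep their signs. So this occurrence contributes $\mp\e'(u)\e(v)p_a$ to $dp_b$.

\smallskip
{\it Step 3: Conclusion.}
Take $w\in\F^m$ and scalars $K(b)$ for the chords of degree $-1$. Extend $K$ to an $(\e',\e)$-derivation vanishing on the other generators, and put
$$\theta(w,K)=\sum_iw_ix_i+\sum_{|b|=-1}K(b)p_b.$$
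By (b) and (c),
$$d\theta(w,K)=\sum_iw_i\big(1-\e(t_i)\e'(t_i)^{-1}\big)y_i+\sum_{|a|=0}\big(w_{c(a)}\e'(a)-w_{r(a)}\e(a)-K(\dd a)\big)p_a.$$
So $\theta(w,K)$ is a cycle exactly when $K$ is a homotopy of weight $w$ from $\e'$ to $\e$.

If $\zeta$ is a fundamental cycle of weight $w$, then \eqref{eq:dq} gives $d\zeta=\theta(w,K)$ for some $K$, and $K$ is a homotopy because $d^2=0$. Conversely, if $K$ is a homotopy, then acyclicity gives $\theta(w,K)=d(\zeta+p)$ with $\zeta\in C(\leg)$ of degree $1$ and $p\in P$. Since $dp\in P$, equation \eqref{eq:dq} shows that $D(\dd\zeta)=\sum_iw_ix_i$. \qed

\subsection{Proof of Proposition~\ref{prop:push}}\label{sec:push}
As in \cite[Theorem 7.7]{EHK}, we compare base points along a path in $L$. Let $\gamma\subset L$ be either empty or a properly embedded, co-oriented line that joins two different ends and is cylindrical over their base points near infinity. Let $n_i^\pm$ be the intersection number of the $i$th component of $\leg_\pm$ with $\gamma$. It is $1$ or $-1$ at the two chosen ends and $0$ at all others.

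Let $\alg^\gamma_\pm$ be the DGA generated by the chords of $\leg_\pm$ and one noncommuting invertible variable $s$, with differential obtained by substituting $t_i=\sigma_is^{n_i^\pm}$. In the word of each disk counted by $\Phi_L$, insert $s^n$ for each boundary arc between consecutive punctures, where $n$ is the intersection number of that arc with $\gamma$. These numbers are constant in families of disks and additive under breaking. The pairs of terms that cancel in Theorem~\ref{thm:EHK} therefore still cancel, and we get a DGA map
$$\Phi^\gamma:\alg^\gamma_+\to\alg^\gamma_-,\qquad\Phi^\gamma(s)=s,$$
which reduces to $\Phi_L$ at $s=1$.

Extend all augmentations by $s\mapsto1$. Let $D_\pm:\alg_\pm^\gamma\to C(\leg_\pm)\oplus\F x$ be the derivations, for the given pairs of augmentations, with $D_\pm(a)=a$ and $D_\pm(s)=x$. For a chord $a$, the element $D_\pm(\dd a)$ is obtained from $D(\dd a)$ by setting $x_i=n_i^\pm x$. The maps $D_-\dd$ and $D_-\Phi^\gamma$ are derivations. Comparing values on generators gives
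$$D_-\dd=d_-D_-,\qquad D_-\Phi^\gamma=\phi D_+$$
for linear maps $d_-$ and $\phi$, with $\phi(x)=x$.

Let $\zeta_+$ be the given fundamental cycle, and put $\zeta_-=D_-\Phi^\gamma(\zeta_+)$. This element has degree $1$, so it has no $x$-term. It therefore lies in $C(\leg_-)$ and can be computed at $s=1$, so it does not depend on $\gamma$. Now
$$D_-\dd\zeta_-=d_-\zeta_-=D_-\dd\Phi^\gamma\zeta_+=D_-\Phi^\gamma\dd\zeta_+=\phi D_+\dd\zeta_+=\Big(\sum_jn_j^+w_j^+\Big)x.$$
Taking $\gamma=\emptyset$ shows that $\zeta_-$ is a fundamental cycle of some weight $w^-$. For general $\gamma$ the equation reads $\sum_in_i^-w_i^-=\sum_jn_j^+w_j^+$. This says that the weights at the two ends of $\gamma$ agree up to sign. \qed

\begin{remark}\label{rem:t}
One can also define $\mathcal F_L$ for arbitrary values of $\e(t_i)$, by joining the base points of $\leg_-$ along disjoint paths in $L$ to points next to base points of $\leg_+$. Recording intersections with these paths gives a map $\alg(\leg_+)\to\alg(\leg_-)$. It sends each $t_j$ to a signed product of variables $t_i^{\pm1}$, and each $t_i$ of $\leg_-$ occurs exactly once among these products. The computation above, with $D$ in place of $D_\pm$, then shows that each $w_i^-$ is a unit times some $w_j^+$. Lemma~\ref{lem:iso} and Proposition~\ref{prop:dual} allow arbitrary $\e(t_i)$, so Theorem~\ref{thm:main} holds in this convention too.
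\end{remark}

\subsection{Proof of Proposition~\ref{prop:zero}}\label{sec:zero}
Call a chord a {\it bridge} if exactly one of its endpoints is on $\leg_0$. By composability, the differential of $\alg^\sigma(\leg_0)$ is obtained from that of $\alg^\sigma(\leg)$ by deleting the words that contain a bridge. We will form the mapping cone of the homotopy, and then deform it until all bridges act by zero.

Let $K$ be the homotopy, from $\e$ to $\e'$. Let $V=\F^2$, with basis vectors in degrees $0$ and $1$. Put
$$\rho(u)=\begin{pmatrix}\e(u)&K(u)\\0&\e'(u)\end{pmatrix},\qquad V_i=\left(V,\begin{pmatrix}0&-w_i\\0&0\end{pmatrix}\right).$$
Then $\rho:\alg^\sigma(\leg)\to\operatorname{End}(V)$ is a graded algebra map. The complex $V_i$ has zero differential if $\leg_i\subset\leg_0$, and is contractible otherwise. We regard the image of a composable word of type $(i,j)$ as an element of the complex $\Hom(V_j,V_i)$, whose differential we call $\delta$. Equation \eqref{eq:htpy} gives $\delta\rho=\rho\dd$ on chords, and hence on composable words.

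We construct a graded algebra map $\rho':\alg^\sigma(\leg)\to\operatorname{End}(V)$ that vanishes on bridges, and a linear map $H$ of degree $1$ with $H(uv)=H(u)\rho'(v)+(-1)^{|u|}\rho(u)H(v)$, such that
\begin{equation}\label{eq:deform}
\delta\rho'=\rho'\dd,\qquad\rho-\rho'=\delta H+H\dd
\end{equation}
on composable words. By the Leibniz rule, these identities pass from chords to composable words in those chords, as usual for DGA homotopies (compare \cite[Lemma 2.18]{Kal}). So we may define $\rho'(a)$ and $H(a)$ by induction on the length of $a$. Put $\xi=\rho(a)-H(\dd a)$. Applying \eqref{eq:deform} to $\dd a$ gives $\delta\xi=\rho'(\dd a)$.
\begin{itemize}
\item If $a$ is not a bridge, set $\rho'(a)=\xi$ and $H(a)=0$.
\item If $a$ is a bridge, every word of $\dd a$ contains a shorter bridge, so $\delta\xi=0$. One of $V_{c(a)}$ and $V_{r(a)}$ is contractible, so $\xi$ is a boundary. Set $\rho'(a)=0$ and choose $H(a)$ with $\delta H(a)=\xi$.
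\end{itemize}
In both cases \eqref{eq:deform} holds for $a$, which completes the induction.

For a chord $a$ of $\leg_0$ we have $\rho'(\dd a)=\delta\rho'(a)=0$. Since $\rho'$ kills bridges, it restricts to a unital algebra map $\alg^\sigma(\leg_0)\to\operatorname{End}(V)$ that vanishes on all boundaries of $\alg^\sigma(\leg_0)$. Hence $1$ is not a boundary. \qed

\appendix
\section{Isomorphisms and weighted homotopies}\label{app}

We recall the description of $\aug_+(\leg)$ in \cite[Proposition 4.14]{NRSSZ}. Form square matrices of generators: a full matrix $A$ for each chord $a$, and for each $i$ an invertible diagonal matrix $\Delta_i$, a unipotent upper triangular matrix $X_i$, and a strictly upper triangular matrix $Y_i$. Let $\Theta$ be the algebra map with $\Theta(a)=A$ and $\Theta(t_i)=\Delta_iX_i$, and set
\begin{gather*}
\dd A=\Theta(\dd a)+Y_{r(a)}A-(-1)^{|a|}AY_{c(a)},\\
\dd X_i=\Delta_i^{-1}Y_i\Delta_iX_i-X_iY_i,\qquad\dd Y_i=Y_i^2.
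\end{gather*}
The module $\Hom_+(\e,\e')$ has basis $y_i^\vee,x_i^\vee,a^\vee$, in degrees $0$, $1$, $|a|+1$. Evaluate the diagonal generators by the augmentations, and set those below the diagonal to zero. Then $m_1$ is dual to the $(1,2)$-entries of these formulas, and $m_2$ is dual, up to signs, to the quadratic part of the $(1,3)$-entries. The unit is $-\sum_iy_i^\vee$, and $\e\sim\e'$ means isomorphism in the category $H^0\aug_+(\leg)$.

\begin{proof}[Proof of Lemma~\ref{lem:iso}]
An element of degree $0$ has the form $\alpha=\sum_iw_iy_i^\vee+\sum_{|b|=-1}K(b)b^\vee$. Extending $K$ to an $(\e,\e')$-derivation, we read off
$$m_1(\alpha)=\sum_iw_i\big(\e(t_i)^{-1}\e'(t_i)-1\big)x_i^\vee+\sum_a\big(K(\dd a)+w_{r(a)}\e'(a)-w_{c(a)}\e(a)\big)a^\vee.$$
So $\alpha$ is a cocycle exactly when $K$ is a homotopy of weight $w$.

Since $\dd Y_i=Y_i^2$, coboundaries have no $y_i^\vee$-term, and the $y_i^\vee$-coefficients multiply under $m_2$ up to sign. Thus if $[\alpha]$ is invertible, every $w_i$ is a unit.

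Conversely, let $\alpha$ be a cocycle with unit weights. Order the basis with the $y_i^\vee$ first, then the $x_i^\vee$, then the $a^\vee$ by increasing length. For every augmentation $\eta$, the chain map
$$m_2(\alpha,\cdot):\Hom_+(\eta,\e)\to\Hom_+(\eta,\e')$$
is triangular in this order. Its diagonal entries come from the terms $Y_i^2$, $X_iY_i$ and $AY_{c(a)}$, and each is a weight up to sign. It is therefore an isomorphism, and $[\alpha]$ is invertible by the Yoneda lemma.
\end{proof}

\begin{thebibliography}{CDRGG20}

\bibitem[BC14]{BC} F.~Bourgeois and B.~Chantraine, Bilinearized Legendrian contact homology and the augmentation category, {\em J. Symplectic Geom.} 12 (2014), 553--583.

\bibitem[BG19]{BG} F.~Bourgeois and D.~Galant, Geography of bilinearized Legendrian contact homology, arXiv:1905.12037.

\bibitem[CSL$^+$22]{Six} O.~Capovilla-Searle, N.~Legout, M.~Limouzineau, E.~Murphy, Y.~Pan and L.~Traynor, Obstructions to reversing Lagrangian surgery in Lagrangian fillings, arXiv:2207.13205.

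\bibitem[CDRGG20]{CDRGG} B.~Chantraine, G.~Dimitroglou Rizell, P.~Ghiggini and R.~Golovko, Floer theory for Lagrangian cobordisms, {\em J. Differential Geom.} 114 (2020), 393--465.

\bibitem[Che02]{Che} Y.~Chekanov, Differential algebra of Legendrian links, {\em Invent. Math.} 150 (2002), 441--483.

\bibitem[DR15]{DR} G.~Dimitroglou Rizell, Exact Lagrangian caps and non-uniruled Lagrangian submanifolds, {\em Ark. Mat.} 53 (2015), 37--64; arXiv:1306.4667.

\bibitem[EES05]{EESul} T.~Ekholm, J.~Etnyre and M.~Sullivan, Orientations in Legendrian contact homology and exact Lagrangian immersions, {\em Internat. J. Math.} 16 (2005), 453--532.

\bibitem[EES09]{EESab} T.~Ekholm, J.~Etnyre and J.~Sabloff, A duality exact sequence for Legendrian contact homology, {\em Duke Math. J.} 150 (2009), 1--75.

\bibitem[EHK16]{EHK} T.~Ekholm, K.~Honda and T.~K\'alm\'an, Legendrian knots and exact Lagrangian cobordisms, {\em J. Eur. Math. Soc.} 18 (2016), 2627--2689. Numbering as in arXiv:1212.1519.

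\bibitem[ENS02]{ENS} J.~Etnyre, L.~Ng and J.~Sabloff, Invariants of Legendrian knots and coherent orientations, {\em J. Symplectic Geom.} 1 (2002), 321--367.

\bibitem[GL26]{GL} H.~Gao and H.~Liu, Isomorphism in the augmentation category, arXiv:2602.12555.

\bibitem[K\'al05]{Kal} T.~K\'alm\'an, Contact homology and one parameter families of Legendrian knots, {\em Geom. Topol.} 9 (2005), 2013--2078.

\bibitem[Kar20]{Kar} C.~Karlsson, A note on coherent orientations for exact Lagrangian cobordisms, {\em Quantum Topol.} 11 (2020), 1--54.

\bibitem[Leg20]{Leg} N.~Legout, Product structures in Floer theory for Lagrangian cobordisms, {\em J. Symplectic Geom.} 18 (2020), 1647--1750.

\bibitem[Li21]{Li} W.~Li, Lagrangian cobordism functor in microlocal sheaf theory I, arXiv:2108.10914.

\bibitem[Mis03]{Mis} K.~Mishachev, The $N$-copy of a topologically trivial Legendrian knot, {\em J. Symplectic Geom.} 1 (2003), 659--682.

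\bibitem[NRS$^+$20]{NRSSZ} L.~Ng, D.~Rutherford, V.~Shende, S.~Sivek and E.~Zaslow, Augmentations are sheaves, {\em Geom. Topol.} 24 (2020), 2149--2286.

\bibitem[Pan17]{Pan} Y.~Pan, The augmentation category map induced by exact Lagrangian cobordisms, {\em Algebr. Geom. Topol.} 17 (2017), 1813--1870.

\bibitem[Sab06]{Sab} J.~Sabloff, Duality for Legendrian contact homology, {\em Geom. Topol.} 10 (2006), 2351--2381.

\bibitem[Str22]{Str} F.~Strako\v s, A note on geography of bilinearized Legendrian contact homology for disconnected Legendrian submanifolds, arXiv:2209.13728.

\end{thebibliography}

\end{document}
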